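\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lifting complete families of curves to moduli spaces of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

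\begin{abstract}
We study the problem of marking $n$ distinct points on every fiber of a complete one-parameter family of smooth complex curves of genus $g\ge3$. We define a closed subset $\Sigma_g\subset M_g$, of codimension $g-2$ for $g\ge5$, and prove that every family avoiding $\Sigma_g$ becomes a finite cover of a trivial $\PP^1$-bundle after a finite base change. Such a family therefore acquires arbitrarily many disjoint sections, through prescribed points of one fiber. In particular, a general complete intersection curve in $M_g$ lifts to $M_{g,n}$ for every $n$, and every branched cover of one of its fibers extends to a complete family of smooth curves. The pencils come from torsion points of Prym varieties, and the relative Manin--Mumford theorem excludes base points. The problem for families meeting $\Sigma_g$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

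\subsection{Complete families of curves and pointed curves}
For $g\ge3$, the moduli space $M_g$ of smooth curves contains many complete curves, because its boundary in the Satake compactification has codimension two \cite{HM}. Complete subvarieties of the moduli space $M_{g,n}$ of pointed curves are harder to produce, since the marked points collide along divisors. They are also the input of Kodaira's construction of complete families by branched covers \cite{Kod}.

This leads to the following lifting problem. Let $X\to T$ be a family of smooth curves of genus $g$ over a complete curve. Does it have $n$ pairwise disjoint sections after a finite base change? Equivalently, is the image of $T$ in $M_g$ dominated by a complete curve in $M_{g,n}$?

For $n=2$, one can use the difference map to the relative Jacobian, which contracts the diagonal. For $n\ge3$, the union of the diagonals is not contractible \cite{CG}. Choi solved the problem in positive characteristic \cite{Cho}. In characteristic zero, Chen, Gounelas and Ottem recently constructed complete families of $n$ distinct points moving on a \emph{fixed} curve \cite{CGO}. We treat families in which the curve varies.

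\subsection{Main results}
We work over $\C$. Let $B\to C$ be a connected \'etale double cover of a curve of genus $g$, with involution $\iota$ and Prym variety $P$. Put
\[
W_k(B)=\Bigl\{\cO_B\Bigl(2\sum_{i=1}^k(y_i-\iota y_i)\Bigr)\;\Big|\;y_1,\dots,y_k\in B\Bigr\}\subset P .
\]
We call $C$ \emph{exceptional} if, for some $B$, the variety $W_{g-3}(B)$ contains a translate of a nonzero abelian subvariety of $P$. Let $\Sigma_g\subset M_g$ be the set of exceptional curves. Since $\dim P=g-1$, a curve all of whose Prym varieties are simple is not exceptional.

\begin{thm}[Pencils and disjoint sections]\label{main:lift}
Let $\pi\colon X\to T$ be a family of smooth curves of genus $g\ge3$ over a smooth connected curve, and assume that no fiber is exceptional. Let $t_0\in T$, and let $x_1,\dots,x_n$ be distinct points of $X_{t_0}$. Then there are a finite base change $T'\to T$ and a point $t'\in T'$ over $t_0$ with the following properties.
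\begin{enumerate}
\item There is a finite $T'$-morphism $X_{T'}\to T'\times\PP^1$.
\item There are pairwise disjoint sections $s_1,\dots,s_n$ of $X_{T'}\to T'$ with $s_i(t')=x_i$.
\end{enumerate}
\end{thm}

We prove this as Theorems \ref{thm:pencil} and \ref{thm:sections}. No assumption is made on the monodromy of the family. The next result shows that the hypothesis excludes only a locus of large codimension.

\begin{thm}[The exceptional locus]\label{main:locus}
The set $\Sigma_g$ is Zariski closed in $M_g$. It is empty for $g\le4$ and has codimension $g-2$ for $g\ge5$.
\end{thm}

Theorem \ref{main:locus} combines Propositions \ref{prop:closed} and \ref{prop:codim} with Example \ref{ex:hyp}. The two theorems solve the lifting problem for general complete curves, in every genus and for every number of points.

\begin{cor}[Lifting to $M_{g,n}$]\label{main:general}
Let $g\ge3$ and $n\ge1$, and let $\Gamma\subset M_g$ be an irreducible complete curve disjoint from $\Sigma_g$. Then every point of $M_{g,n}$ over $\Gamma$ lies on an irreducible complete curve in $M_{g,n}$ that maps onto $\Gamma$. This applies to a general complete intersection curve in any projective embedding of the Satake compactification of $M_g$.
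\end{cor}

For complete curves that meet $\Sigma_g$, we do not know the answer when $n\ge3$. Remark \ref{rem:limit} explains where our method stops.

\subsection{Construction of the pencils}
Suppose that $A$ is an effective divisor on $B$ such that $A-\iota A$ is torsion. Then there is a rational function $u$ with
\[
\dv(u)=N(A-\iota A),\qquad u\cdot\iota^*u=1,
\]
and $f=u+u^{-1}$ is a rational function on $C$. In a family, $f$ is a morphism as long as $A$ and $\iota A$ stay disjoint.

We take $\deg A=g-1$. This is the smallest degree for which every point of $P$ comes from such a divisor. If $A$ meets $\iota A$, then two terms of $A-\iota A$ cancel, and the corresponding point of $P$ lies in $W_{g-3}(B)$. This locus has codimension at least two. The problem thus becomes that of finding a torsion multisection of the Prym scheme that misses a closed subset of codimension two. Torsion multisections cannot be moved, so Bertini's theorem does not apply. We use instead the Manin--Mumford theorems of Raynaud \cite{Ray} and of Gao--Habegger \cite{GH}. An argument with Green functions shows that the torsion point can also be chosen so that $f$ separates the prescribed points.

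\subsection{Relation with earlier work}
Diaz bounded the dimension of complete subvarieties of $M_g$ by $g-2$ \cite{Dia}. Faber and Looijenga asked which curves carry a complete family of three distinct moving points \cite[Question 11.2]{FL}.

Choi \cite{Cho} studied the problem of adding one disjoint section at a time. In positive characteristic he solved it using Keel's semiampleness theorem \cite{Kee}. He also showed that his lifting conjecture fails in characteristic zero for large $n$ \cite[Theorem 4.9]{Cho}. Our construction produces all the sections at once.

The closest earlier work is \cite{CGO}. For a fixed curve $C$ of genus at least two, Chen, Gounelas and Ottem construct a complete curve $T$ and a morphism $T\times C\to\PP^1$. It comes from the minimal sections of a ruled surface associated with an \'etale double cover and a torsion line bundle. They then obtain disjoint points from distinct fibers of this morphism. We take two ideas from their paper: the use of a double cover together with a torsion class, and the passage from a pencil to disjoint sections \cite[Proposition 2.1]{CGO}. In our notation, their sections correspond to divisors $A$ of degree $g$, for which base points occur over a divisor in $P$. The new steps here are the use of degree $g-1$ over a varying curve, the avoidance statement in Proposition \ref{prop:avoid}, and the determination of the size of the exceptional locus.

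\subsection{An application to branched covers}
Theorem \ref{main:lift} allows Kodaira's construction to be carried out over a given family, with arbitrary branching data.

\begin{cor}[Extension of branched covers]\label{main:covers}
In the situation of Theorem \ref{main:lift}, let $h_0\colon Y_0\to X_{t_0}$ be a finite morphism from a smooth connected curve. After a finite base change $T'\to T$, the morphism $h_0$ is a fiber of a finite $T'$-morphism $Y\to X_{T'}$, where $Y\to T'$ is a family of smooth curves.
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls Abel--Prym maps, Green functions, and the Manin--Mumford theorems. Section \ref{sec:torsion} selects the torsion multisection. In Section \ref{sec:pencil} we construct the pencils and the sections. Section \ref{sec:locus} studies $\Sigma_g$, and Section \ref{sec:app} proves the two corollaries.

\section{Preliminaries}\label{sec:prelim}

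\subsection*{Notations and Conventions}
\begin{enumerate}
\item A \emph{family of smooth curves} is a smooth projective morphism with connected one-dimensional fibers. Throughout, $g\ge3$.
\item The base $T$ is a smooth connected curve, not necessarily complete. A \emph{finite base change} is a finite surjective morphism $T'\to T$ from a smooth connected curve. It may be ramified. When we replace $T$ by $T'$, we replace a chosen point $t_0$ by a point above it.
\item For an abelian scheme $\cP\to T$, a point of $\cP(\C)$ is \emph{torsion} if it has finite order in its fiber. A \emph{torsion multisection} is a connected component of $\cP[m]$ for some $m\ge1$. It is finite and \'etale over $T$, and each torsion point lies on exactly one torsion multisection.
\end{enumerate}

\subsection{Abel--Prym maps}
Let $B\to C$ be a connected \'etale double cover of a smooth projective curve of genus $g$, with involution $\iota$. The Prym variety $P$ is the image of $1-\iota^*$ on $\Pic^0(B)$. It has dimension $g-1$, and its cotangent space at the origin is the space $H^0(B,K_B)^-$ of anti-invariant forms \cite{Mum}. Define
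\[
\psi_k\colon B^k\to P,\qquad (y_1,\dots,y_k)\mapsto\cO_B\Bigl(2\sum_{i=1}^k(y_i-\iota y_i)\Bigr).
\]
The values lie in $P$ because $2(y-\iota y)=(1-\iota)(y-\iota y)$. Thus $W_k(B)=\psi_k(B^k)$, and $W_0(B)=\{0\}$.

\begin{lem}\label{lem:AP}
The following hold.
\begin{enumerate}
\item The map $\psi_{g-1}$ is surjective, and it is \'etale on a dense Zariski open subset.
\item If $y_i=\iota y_j$ for some $i$ and $j$, then $\psi_{g-1}(y_1,\dots,y_{g-1})\in W_{g-3}(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback by $\psi_1$ of the invariant form given by $\omega\in H^0(B,K_B)^-$ is $4\omega$. Hence the codifferential of $\psi_{g-1}$ is four times the evaluation map
\[
H^0(B,K_B)^-\to\bigoplus_{i=1}^{g-1}K_B|_{y_i}.
\]
The source has dimension $g-1$, so this map is an isomorphism for general $y_1,\dots,y_{g-1}$. Since $\psi_{g-1}$ is proper, (1) follows. In (2), we have $i\ne j$ because $\iota$ has no fixed point, and the $i$-th and $j$-th terms cancel.
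\end{proof}

These constructions work in families. Let $X\to T$ be a family of smooth curves. After a finite base change, it has a section, and its relative Jacobian has a section of order two. The latter is represented by a line bundle rigidified along the former, and the square of this line bundle is trivial. We obtain an \'etale double cover $\cB\to X$ with connected fibers over $T$, a Prym scheme $\cP\to T$, and proper $T$-morphisms
\[
\Psi_k\colon\cB^k_T\to\cP
\]
from the fiber powers of $\cB$. Over a base of any dimension, the same data exist \'etale locally.

\subsection{Green functions}
Choose an $\iota$-invariant smooth volume form $\mu$ of mass one on $B$, and let $\gamma$ be its Green function \cite[Chapter II]{Lan}. This is a symmetric smooth function on the complement of the diagonal in $B\times B$. We normalize it so that $\gamma(y,\cdot)-\log|z|$ is smooth near $y$, where $z$ is a coordinate centered at $y$, and so that $\int_B\gamma(y,\cdot)\mu=0$. Away from $y$, the Laplacian of $\gamma(y,\cdot)$ is a multiple of $\mu$ independent of $y$. By uniqueness, $\gamma(\iota y,\iota w)=\gamma(y,w)$. Put
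\[
G(y,w)=\gamma(y,w)-\gamma(\iota y,w).
\]
Then $G(y,w)=G(w,y)$ and $G(y,\iota w)=-G(y,w)$. The function $G(y,\cdot)$ is harmonic away from $y$ and $\iota y$, where it has logarithmic singularities.

\begin{lem}\label{lem:green}
Let $u$ be a rational function on $B$ with $\dv(u)=N\sum_k(y_k-\iota y_k)$ and $u\cdot\iota^*u=1$. Then
\[
\log|u(w)|=N\sum_kG(y_k,w).
\]
\end{lem}

\begin{proof}
The difference of the two sides extends to a harmonic function on $B$, so it is constant. It changes sign under $\iota$, so it is zero.
\end{proof}

\subsection{Torsion points on subvarieties}
We use the following two theorems.

\begin{thm}[Raynaud \cite{Ray}]\label{thm:ray}
An irreducible closed subvariety of a complex abelian variety in which the torsion points are Zariski dense is a translate of an abelian subvariety by a torsion point.
\end{thm}

\begin{thm}[Gao--Habegger {\cite[Theorem 1.1]{GH}}]\label{thm:GH}
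Let $\cP\to S$ be an abelian scheme of relative dimension $r\ge1$ over a smooth irreducible quasi-projective complex variety. Let $Y\subset\cP$ be an irreducible closed subvariety such that $\bigcup_{m\in\Z}[m]Y$ is Zariski dense in $\cP$. If the torsion points of $\cP$ lying on $Y$ are Zariski dense in $Y$, then $\dim Y\ge r$.
\end{thm}

We also need some standard facts on endomorphisms. Let $\cP\to T$ be an abelian scheme and $K=\C(T)$. The endomorphism group of $\cP_{\overline K}$ is finitely generated, and it does not grow over algebraically closed extensions of $\overline K$. Hence all geometric endomorphisms are defined over $K$ after a finite base change. They then extend to $\cP$, which is the N\'eron model of its generic fiber \cite[Section 1.2]{BLR}. By the rigidity lemma, a nonzero endomorphism of $\cP$ is nonzero on every fiber.

\section{The choice of a torsion multisection}\label{sec:torsion}

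We first show that a condition on a single fiber keeps a torsion multisection away from a subset of codimension two.

\begin{prop}\label{prop:avoid}
Let $\cP\to T$ be an abelian scheme of relative dimension $r\ge2$ such that all geometric endomorphisms of the generic fiber are defined over $\C(T)$. Let $\cW\subset\cP$ be a Zariski closed subset. Assume that every fiber $\cW_t$ has dimension at most $r-2$ and contains no translate of a nonzero abelian subvariety. Then for each $t_0\in T$ there is a Zariski closed subset $Z\subsetneq\cP_{t_0}$ with the following property: the torsion multisection through any torsion point of $\cP_{t_0}\setminus Z$ is disjoint from $\cW$.
\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_l$ be the irreducible components of the Zariski closure of the set of torsion points lying on $\cW$. The torsion points are dense in each $Y_j$. We claim that for each $j$ there is a nonzero endomorphism $e_j$ of $\cP$ with $Y_j\subset\ker e_j$.

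Suppose first that $Y_j$ lies in a fiber. By Theorem \ref{thm:ray} and the assumption on the fibers of $\cW$, it is a single torsion point. We take $e_j$ to be multiplication by its order.

Suppose next that $Y_j$ dominates $T$. Since $\dim Y_j\le\dim\cW\le r-1$, Theorem \ref{thm:GH} shows that $\bigcup_m[m]Y_j$ is not Zariski dense in $\cP$. Let $y\in\cP(\Omega)$ be a geometric generic point of $Y_j$, where $\Omega$ is an algebraically closed field containing $\C(T)$. The Zariski closure $H$ of $\Z y$ in $\cP_\Omega$ is a closed subgroup. It is a proper subgroup, since otherwise the closure of $\bigcup_m[m]Y_j$ would contain the generic fiber of $\cP$. By Poincar\'e reducibility, some nonzero endomorphism of $\cP_\Omega$ vanishes on $H$. It comes from an endomorphism $e_j$ of $\cP$. The closed set $\ker e_j$ contains the generic point of $Y_j$, hence all of $Y_j$. This proves the claim.

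Put $Z=\bigcup_j(\ker e_j)_{t_0}$. This is a proper closed subset of $\cP_{t_0}$. Let $\tau\subset\cP[m]$ be a torsion multisection meeting $\cW$. A point of $\tau\cap\cW$ lies on some $Y_j$, so $e_j(\tau)$ meets the zero section. The set $e_j(\tau)$ is connected, and the zero section is open and closed in $\cP[m]$. Therefore $\tau\subset\ker e_j$, and $\tau\cap\cP_{t_0}\subset Z$.
\end{proof}

Next, we choose the torsion point so that the resulting function separates given points.

\begin{prop}\label{prop:separate}
Let $B\to C$ be a connected \'etale double cover with Prym variety $P$. Let $x_1,\dots,x_n\in C$ be distinct points, and let $Z\subsetneq P$ be Zariski closed. Then there is $y=(y_1,\dots,y_{g-1})\in B^{g-1}$ such that:
\begin{enumerate}
\item $\psi_{g-1}$ is \'etale at $y$, and $\psi_{g-1}(y)$ is a torsion point outside $Z$;
\item if $N>0$ and $u$ is a rational function on $B$ with $\dv(u)=N\sum_k(y_k-\iota y_k)$ and $u\cdot\iota^*u=1$, then the function $u+u^{-1}$ on $C$ takes pairwise distinct values at $x_1,\dots,x_n$.
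\end{enumerate}
\end{prop}

\begin{proof}
Choose $w_i\in B$ over $x_i$, and let $B^\circ$ be the complement of all the points $w_i$ and $\iota w_i$. For $i\ne j$ and $\varepsilon\in\{1,-1\}$, define a function on $(B^\circ)^{g-1}$ by
\[
H_{ij}^{\varepsilon}(y)=\sum_{k=1}^{g-1}\bigl(G(y_k,w_i)-\varepsilon G(y_k,w_j)\bigr).
\]
By the symmetry of $G$, each summand is harmonic in $y_k$. Hence $H_{ij}^\varepsilon$ is real analytic on a connected manifold. It is unbounded as $y_1\to w_i$ with the other coordinates fixed, because $w_i\notin\{w_j,\iota w_j\}$. Its zero set is therefore nowhere dense.

Let $U\subset(B^\circ)^{g-1}$ be the set of points at which all the $H_{ij}^\varepsilon$ are nonzero, $\psi_{g-1}$ is \'etale, and $\psi_{g-1}$ takes a value outside $Z$. By Lemma \ref{lem:AP}(1), $U$ is nonempty and open in the classical topology, and so is $\psi_{g-1}(U)$. Torsion points are dense in $P$ for this topology. Hence some $y\in U$ satisfies (1).

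Let $u$ be as in (2). The values $u(w_i)$ are finite and nonzero. If $u+u^{-1}$ takes the same value at $x_i$ and $x_j$ with $i\neq j$, then $u(w_i)=u(w_j)^\varepsilon$ for some $\varepsilon\in\{1,-1\}$. Lemma \ref{lem:green} gives $H_{ij}^\varepsilon(y)=0$, contrary to $y\in U$.
\end{proof}

\section{Pencils and disjoint sections}\label{sec:pencil}

\begin{lem}\label{lem:function}
Let $\pi\colon X\to T$ be a family of smooth curves, and let $\cB\to X$ be an \'etale double cover with connected fibers over $T$. Let $\sigma_1,\dots,\sigma_{g-1}$ be sections of $p\colon\cB\to T$. Assume that $\Psi_{g-1}(\sigma_1,\dots,\sigma_{g-1})$ is a torsion section of $\cP$, and that $\sigma_i(t)\ne\iota\sigma_j(t)$ for all $i$, $j$ and $t$. Put $A=\sum_i\sigma_i(T)$. Then there are $N>0$ and a rational function $u$ on $\cB$ with
\[
\dv(u)=N(A-\iota A),\qquad u\cdot\iota^*u=1.
\]
The function $u+u^{-1}$ defines a morphism $f\colon X\to\PP^1$, and $(\pi,f)\colon X\to T\times\PP^1$ is finite and flat.
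\end{lem}

\begin{proof}
For some $N_0>0$, the line bundle $\cO_\cB(N_0(A-\iota A))$ is trivial on every fiber of $p$. By the seesaw theorem it is pulled back from $T$. So there are a rational function $u_0$ on $\cB$ and a divisor $D$ on $T$ with
\[
\dv(u_0)=N_0(A-\iota A)+p^*D.
\]
Then $u=u_0/\iota^*u_0$ has the required properties with $N=2N_0$.

The zero divisor and the polar divisor of $u$ are disjoint on the smooth surface $\cB$. Hence $u$ defines a morphism $\cB\to\PP^1$. Its composite with $z\mapsto z+z^{-1}$ is $\iota$-invariant and descends to a morphism $f\colon X\to\PP^1$. On each fiber of $p$, the function $u$ takes both values $0$ and $\infty$. Thus $f$ is nonconstant on each fiber of $\pi$. It follows that $(\pi,f)$ is proper and quasi-finite, hence finite. A finite morphism between smooth connected surfaces is flat.
\end{proof}

\begin{thm}\label{thm:pencil}
Let $X\to T$ be a family of smooth curves of genus $g$ with no exceptional fiber, and let $x_1,\dots,x_n\in X_{t_0}$ be distinct points. Then there are a finite base change $T'\to T$, a point $t'$ over $t_0$, and a morphism $f\colon X_{T'}\to\PP^1$ with the following properties. The induced map $X_{T'}\to T'\times\PP^1$ is finite and flat, and the values of $f$ at $x_1,\dots,x_n\in(X_{T'})_{t'}$ are pairwise distinct.
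\end{thm}

\begin{proof}
The hypothesis is preserved by finite base change. We may therefore assume that there is an \'etale double cover $\cB\to X$ with connected fibers over $T$, and that all geometric endomorphisms of the generic fiber of its Prym scheme $\cP$ are defined over $\C(T)$.

Put $\cW=\Psi_{g-3}(\cB_T^{g-3})$. This is a closed subset of $\cP$ with fibers $W_{g-3}(\cB_t)$. These have dimension at most $g-3$, and they contain no translate of a nonzero abelian subvariety. Hence Proposition \ref{prop:avoid} applies with $r=g-1$ and gives a closed subset $Z\subsetneq\cP_{t_0}$. Choose $y\in\cB_{t_0}^{g-1}$ as in Proposition \ref{prop:separate}, and let $\tau$ be the torsion multisection through $\Psi_{g-1}(y)$. Then
\begin{equation}\label{eq:disjoint}
\tau\cap\cW=\emptyset.
\end{equation}

Both $\cB_T^{g-1}$ and $\cP$ are smooth over $T$, and $\Psi_{g-1}$ is \'etale at $y$ on the fiber over $t_0$. Hence $\Psi_{g-1}$ is \'etale at $y$, and $\Psi_{g-1}^{-1}(\tau)$ is \'etale over $T$ near $y$. Let $T'$ be the normalization of the irreducible component of $\Psi_{g-1}^{-1}(\tau)$ through $y$, and let $t'\in T'$ be the point over $y$. The curve $T'$ is proper over $T$ and dominates it. So $T'\to T$ is a finite base change.

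The map $T'\to\cB_T^{g-1}$ gives sections $\sigma_1,\dots,\sigma_{g-1}$ of $\cB_{T'}\to T'$ with $\sigma_k(t')=y_k$. Its composite with $\Psi_{g-1}$ factors through $\tau$, so it defines a torsion section of $\cP_{T'}$. By \eqref{eq:disjoint} and Lemma \ref{lem:AP}(2), we have $\sigma_i(t)\ne\iota\sigma_j(t)$ for all $i$, $j$ and all $t\in T'$. Lemma \ref{lem:function} now gives $u$ and $f$. The restriction of $u$ to the fiber over $t'$ is a function as in Proposition \ref{prop:separate}(2). Hence $f$ separates $x_1,\dots,x_n$.
\end{proof}

The last step is the argument of \cite[Proposition 2.1]{CGO}, applied over the base.

\begin{thm}\label{thm:sections}
In Theorem \ref{thm:pencil}, we can choose $(T',t')$ so that $X_{T'}\to T'$ also has pairwise disjoint sections $s_1,\dots,s_n$ with $s_i(t')=x_i$.
\end{thm}

\begin{proof}
Let $(T',t',f)$ be as in Theorem \ref{thm:pencil}, and put $b_i=f(x_i)$. The schemes $D_i=f^{-1}(b_i)$ are pairwise disjoint, and each is finite and flat over $T'$. So $D_1\times_{T'}\dots\times_{T'}D_n$ is finite and flat over $T'$, and each of its irreducible components maps onto $T'$. Let $T''$ be the normalization of a component through $(x_1,\dots,x_n)$, and choose $t''\in T''$ over this point. The projections $T''\to D_i$ define sections $s_i$ of $X_{T''}\to T''$ with $s_i(t'')=x_i$. They are disjoint because $f$ takes the constant value $b_i$ along $s_i$. We replace $(T',t')$ by $(T'',t'')$ and pull back $f$.
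\end{proof}

This proves Theorem \ref{main:lift}.

\section{The exceptional locus}\label{sec:locus}

Let $R$ be the fine moduli scheme of smooth curves of genus $g$ with a level three structure and a point of order two on the Jacobian. It is smooth of dimension $3g-3$, \'etale over the moduli stack of curves, and finite over $M_g$. A point of $R$ determines a connected \'etale double cover $B\to C$, and these covers form a family \'etale locally on $R$. Let $R^{\mathrm{exc}}\subset R$ be the set of points at which $W_{g-3}(B)$ contains a translate of a nonzero abelian subvariety. Its image in $M_g$ is $\Sigma_g$.

\subsection{Closedness}
We use the standard description of translated subgroups by jets of one-parameter subgroups.

\begin{prop}\label{prop:closed}
The sets $R^{\mathrm{exc}}$ and $\Sigma_g$ are Zariski closed.
\end{prop}

\begin{proof}
It suffices to treat $R^{\mathrm{exc}}$, and the assertion is \'etale local on $R$. We may thus work over a variety $S$ carrying a Prym scheme $\cP$, the closed subset $\cW=\Psi_{g-3}(\cB_S^{g-3})$, and a basis $\xi_1,\dots,\xi_{g-1}$ of the invariant vertical vector fields. For $a\in\C^{g-1}\setminus\{0\}$, put $\xi_a=\sum a_i\xi_i$. Let $\Lambda\subset\cW\times\PP^{g-2}$ be the set of pairs $(w,[a])$ such that
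\[
w+\exp(s\xi_a)\in\cW\qquad\text{for all }s\in\C.
\]

Let $F_1,\dots,F_l$ define $\cW$ on an affine open subset of $\cP$ containing $w$. By Taylor's formula and the identity theorem, $(w,[a])\in\Lambda$ if and only if
\[
(\xi_a^kF_j)(w)=0\qquad\text{for all }j\text{ and all }k\ge0.
\]
These equations are regular in $w$ and homogeneous in $a$. So $\Lambda$ is Zariski closed, and its image in $S$ is closed by properness.

The Zariski closure of a nontrivial one-parameter subgroup is a nonzero abelian subvariety. Conversely, every nonzero abelian subvariety contains such a subgroup. Hence the image of $\Lambda$ is exactly the preimage of $R^{\mathrm{exc}}$ in $S$.
\end{proof}

\subsection{Codimension}

\begin{prop}\label{prop:codim}
Every irreducible component of $\Sigma_g$ has codimension at least $g-2$ in $M_g$. If $g\le4$, then $\Sigma_g$ is empty.
\end{prop}

\begin{proof}
If $g=3$, then $W_{g-3}(B)$ is a point. If $g=4$, then $W_1(B)$ is an irreducible curve, and the sum of three copies of it is the threefold $P$ by Lemma \ref{lem:AP}(1). So it is not a translate of an elliptic curve. This proves the second assertion.

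For the first, let $Y$ be an irreducible component of $R^{\mathrm{exc}}$. Choose a nonempty contractible analytic open subset $U$ of its smooth locus over which the double covers form a family. Since $\dim W_{g-3}(B)<\dim P$, the Prym variety is not simple at any point of $U$.

Trivialize the local system $H^1(B,\Q)^-$ on $U$. For each nonzero proper rational subspace, the points at which it is a Hodge substructure form a closed analytic subset of $U$. These countably many subsets cover $U$. By Baire's theorem, one of them is all of $U$. Taking the orthogonal complement for the polarization, we obtain a flat orthogonal decomposition
\[
H^1(B,\Q)^-=V_1\oplus V_2
\]
into nonzero subvariations of Hodge structure.

Fix a point of $U$ and a tangent vector $v\in TU\subset H^1(C,T_C)$ at this point. Let $\omega_1\in V_1^{1,0}$ and $\omega_2\in V_2^{1,0}$. Their product is an $\iota$-invariant quadratic differential on $B$, so it is an element of $H^0(C,K_C^{\otimes2})$. Extend $\omega_1$ to a local holomorphic section of $V_1^{1,0}$. By the formula for the derivative of the period map \cite[Chapter XI]{ACG}, the Serre pairing $\langle v,\omega_1\omega_2\rangle$ is a nonzero constant multiple of
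\[
\int_B\nabla_v\omega_1\wedge\omega_2.
\]
This integral vanishes, because $\nabla_v\omega_1\in V_1\otimes\C$. Thus all the products $\omega_1\omega_2$ are conormal to $Y$.

Put $r_i=\dim V_i^{1,0}$, so that $r_1+r_2=g-1$. Let $a_1<\dots<a_{r_1}$ and $b_1<\dots<b_{r_2}$ be the vanishing orders of the nonzero forms in the two spaces at some point of $B$. The products have vanishing orders including
\[
a_1+b_1<\dots<a_{r_1}+b_1<a_{r_1}+b_2<\dots<a_{r_1}+b_{r_2}.
\]
They therefore span a space of dimension at least $r_1+r_2-1=g-2$. Hence $Y$ has codimension at least $g-2$ in $R$.
\end{proof}

\begin{ex}\label{ex:hyp}
Let $C$ be a hyperelliptic curve of genus $g\ge5$. Write it as $y^2=F_1(x)F_2(x)$ with $\deg F_1=4$ and $\deg F_2=2g-2$. Let $B$ be the smooth projective model of
\[
y_1^2=F_1(x),\qquad y_2^2=F_2(x).
\]
It is a connected \'etale double cover of $C$, and $\iota$ changes the signs of $y_1$ and $y_2$. There is also a ramified double cover $e\colon B\to E$ of the genus one curve $y_1^2=F_1(x)$. The involution induced by $\iota$ on $E$ acts on $\Pic^0(E)$ by $-1$.

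Let $q\in B$ be a ramification point of $e$. For $z\in E$, the divisor $A_z=e^*z+(g-5)q$ is effective of degree $g-3$, and
\[
2(A_z-\iota A_z)=e^*\bigl(2(z-\iota z)+(g-5)(e(q)-\iota e(q))\bigr).
\]
As $z$ varies, these classes fill the elliptic curve $e^*\Pic^0(E)$. Thus $W_{g-3}(B)$ contains this elliptic curve, and $C$ is exceptional. The hyperelliptic locus has codimension $g-2$, so the bound in Proposition \ref{prop:codim} is attained.
\end{ex}

This proves Theorem \ref{main:locus}.

\begin{rem}\label{rem:limit}
In Example \ref{ex:hyp}, the variety $W_{g-3}(B)$ contains torsion points of every order. Suppose that this cover is a fiber of $\cB\to X$, and that the monodromy of $\cP$ is transitive on the points of each given order. Then every torsion multisection meets $\cW$, and \eqref{eq:disjoint} cannot be arranged. So our proof needs the hypothesis on exceptional fibers. We do not claim that the conclusion of Theorem \ref{main:lift} fails without it.
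\end{rem}

\section{Complete curves and branched covers}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{main:general}]
The fine moduli space of curves with level three structure is finite over $M_g$. Let $T$ be the normalization of a component of the preimage of $\Gamma$ that dominates $\Gamma$. Then $T$ is a smooth projective curve, and it carries a family $X\to T$ with no exceptional fiber. A point of $M_{g,n}$ over $\Gamma$ is represented by distinct points $x_1,\dots,x_n$ on some fiber $X_{t_0}$. Theorem \ref{main:lift} gives a morphism $T'\to M_{g,n}$ from a smooth connected projective curve. Its image contains the given point and maps onto $\Gamma$.

For the last assertion, the boundary of $M_g$ in its Satake compactification has codimension at least two \cite{HM}. By Theorem \ref{main:locus}, the closure of $\Sigma_g$ is empty or has codimension at least three. A general complete intersection curve misses both sets.
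\end{proof}

\begin{proof}[Proof of Corollary \ref{main:covers}]
Let $x_1,\dots,x_n$ be the branch points of $h_0$, and choose a further point $x_0\in X_{t_0}$. By Theorem \ref{main:lift}, we may assume that there are pairwise disjoint sections $s_0,\dots,s_n$ through these points. Put
\[
U=X\setminus\bigcup_{i=1}^ns_i(T).
\]
Then $U\to T$ is a topological fiber bundle with the section $s_0$. Hence
\[
\pi_1(U,x_0)=\pi_1(U_{t_0},x_0)\rtimes\pi_1(T,t_0).
\]

The cover $h_0$ corresponds to a subgroup $H\subset\pi_1(U_{t_0},x_0)$ of finite index. A finitely generated group has only finitely many subgroups of a given index. So the stabilizer of $H$ in $\pi_1(T,t_0)$ has finite index. Let $T'\to T$ be the corresponding finite \'etale cover. By the Riemann existence theorem, the subgroup $H\rtimes\pi_1(T')$ defines a finite \'etale cover of $U_{T'}$, whose fiber over the base point is $h_0^{-1}(U_{t_0})$.

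Let $Y$ be the normalization of $X_{T'}$ in this cover. Near a point of one of the sections $s_1,\dots,s_n$, choose analytic coordinates $(t,z)$ in which $t$ is a coordinate on $T'$ and the section is $z=0$. Each local component of $Y\to X_{T'}$ then has the form $(t,w)\mapsto(t,w^k)$. Thus $Y\to T'$ is smooth and projective. Its fiber over the base point is $Y_0$, so all its fibers are connected, and the morphism on that fiber is $h_0$.
\end{proof}

\end{document}
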